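# A short proof of bifurcation for annular overdetermined problems with power and linear nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Zhang constructed noncircular annular domains carrying solutions of a partially overdetermined problem for $\Delta u=u-u^p$ and for $\Delta u=-\mu u$. We give a short proof of both theorems. For the power law we let the width of the annulus be complex. One contraction then yields the radial solution together with the relevant eigenpair, and Rouché's theorem yields the critical radius, its asymptotics and transversality. The proof also gives real-analytic branches and an error rate for the critical radii.

## 1. Results and background

Fix $\lambda>0$. We look for a domain $A_{R,\eta}=\{\lambda<r<R+\eta(\theta)\}\subset\mathbb R^2$, a function $u$ and a constant $Q>0$ such that
$$
\begin{cases}
\Delta u+f(u)=0&\text{in }A_{R,\eta},\\
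u=1&\text{on }r=\lambda,\\
u=0,\quad |\nabla u|^2=Q&\text{on }r=R+\eta(\theta).
\end{cases}\tag{1}
$$
There are two cases, each with a bifurcation parameter $\sigma$ and a Hölder exponent $\alpha$.

- **(P)** $f(u)=u^p-u$ with $p>1$, and we require $u>0$. Here $\sigma=R$ and $0<\alpha<\min\{1,p-1\}$.
- **(L)** $f(u)=\mu u$ and $R=1>\lambda$. Here $\sigma=\mu$ and $0<\alpha<1$.

Given an integer $K\ge1$, call a function *symmetric* if it is even and $2\pi/K$-periodic in $\theta$. Let $X_K$ be the space of symmetric functions in $C^{2,\alpha}(\mathbb S^1)$ with mean zero.

Closeness to a radial solution with outer radius $R_*$ is measured as in [10]. We use $|\sigma-\sigma_*|$, the norm of $\eta$ in $X_K$, and the $C^{2,\alpha}$ distance after pulling $u$ back to $A_{R_*,0}$ by
$$
T_{R,\eta}(r,\theta)=\bigl(r+\chi(r)(R-R_*+\eta(\theta)),\,\theta\bigr).
$$
Here $\chi$ is a fixed smooth function, equal to $0$ near $\lambda$ and to $1$ near $R_*$.

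Let $V$ be the positive solution of $-V''=V^p$, $V(0)=V(1)=0$. Let $-\kappa_p^2$, with $\kappa_p>0$, be the lowest eigenvalue of $-h''-pV^{p-1}h$ under the conditions $h(0)=h'(1)=0$. Section 5 checks that these definitions make sense. Put
$$
a=\frac2{p-1},\qquad \gamma=\min\{1,a\}.
$$

**Theorem 1 (power law).** *In case (P) there is $K_0=K_0(\lambda,p)\ge2$ with the following property. For every $K\ge K_0$ there is a real-analytic curve $s\mapsto(R(s),\eta(s),Q(s))$, $|s|<s_K$, of positive solutions of (1), with $\eta(s)\in X_K$, $Q(s)>0$ and*
$$
R(s)=R_K+O(s^2),\qquad \eta(s)=s\cos K\theta+O(s^2),\qquad
R_K=\lambda+\frac{\lambda\kappa_p}{K}+O(K^{-1-\gamma}).
$$
*The solution $U_K$ at $s=0$ is radial. Every nonradial solution close to $(R_K,0,U_K)$ with $\eta\in X_K$ lies on the curve. No symmetry of $u$ is assumed in this last assertion.*

**Theorem 2 (linear law).** *In case (L), let $K\ge1$ and let $\mu_*$ be the lowest eigenvalue of*
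$$
-h''-h'/r+K^2h/r^2=\mu h,\qquad h(\lambda)=0,\quad h'(1)+h(1)=0.
$$
*Suppose $\mu_*$ is not a radial Dirichlet eigenvalue of $-\Delta$ on $A_{1,0}$. Then there is a real-analytic curve $(\mu(s),\eta(s),Q(s))$, $|s|<s_0$, of solutions of (1), with $\eta(s)\in X_K$, $Q(s)>0$ and*
$$
\mu(s)=\mu_*+O(s^2),\qquad \eta(s)=s\cos K\theta+O(s^2).
$$

### Previous work

These are Theorems 1.2 and 1.1 of Wang, Xu and Zhang [10], who obtain $C^\infty$ curves and the remainder $o(K^{-1})$. I know of no other proof. The case of constant $f$ was treated by Gui, Wang, Yang and Zhang [8].

### What is new

The contribution is a simpler proof. Analyticity and the rate $O(K^{-1-\gamma})$ are by-products. There are three changes.

1. **A complex width replaces the transversality analysis.** The proof in [10] estimates the parameter derivative of the potential, which contains a singular factor when $p<2$. It then proves $C^1$ convergence of an eigenvalue by differentiating quadratic forms, and transfers the crossing to a boundary symbol. Here the rescaled profile stays in the right half-plane for complex widths. A bound in the supremum norm is therefore enough to produce a *simple* zero of the eigenvalue.
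2. **There is no reduction to the boundary.** We apply the Crandall–Rabinowitz theorem to the PDE itself, once for both laws. This removes the Dirichlet solution maps, the Dirichlet-to-Neumann operators, the Sturm oscillation count and the gap between the mixed and Dirichlet spectra.
3. **Aronszajn's unique continuation theorem is not needed.** For local uniqueness we use ODE uniqueness in each Fourier mode instead.

The substitution behind item 2 is known. It is Alinhac's "good unknown" [1], used for water waves by Ehrnström, Escher and Wahlén [5] and by Varholm [9]. Fall, Minlend and Weth [6] use a related substitution for the Schiffer problem. From [10] I take the thin-annulus scaling, the Jacobi field $aV+tV'$ and the half-period rotation argument. No result of these five papers is assumed.

## 2. Tools

Besides elementary ODE theory and complex analysis, we use two classical theorems.

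**Crandall–Rabinowitz** ([4]; analytic version in [3, §8.3]). Let $X,Y$ be Banach spaces. Let $F$ be a real-analytic map from a neighbourhood of $(\sigma_*,0)$ in $\mathbb R\times X$ to $Y$, with $F(\sigma,0)=0$. Put $L_\sigma=D_wF(\sigma,0)$. Suppose that $L_{\sigma_*}$ is Fredholm of index $0$ with one-dimensional kernel $\mathbb R\varphi$, and that $(\partial_\sigma L_\sigma)|_{\sigma_*}\varphi\notin\operatorname{Ran}L_{\sigma_*}$. Let $\ell\in X^*$ satisfy $\ell(\varphi)=1$. Then there is an analytic curve of zeros $(\sigma(s),w(s))$ with
$$
\sigma(0)=\sigma_*,\qquad w(s)=s\varphi+O(s^2),\qquad \ell(w(s))=s.
$$
It contains every zero near $(\sigma_*,0)$ with $w\ne0$.

**Schauder theory** ([7, Chapter 6]). On the round annulus $A_{R,0}$, the map
$$
w\mapsto\bigl(\Delta w,\ (w_r+w/R)|_{r=R}\bigr)\tag{2}
$$
is an isomorphism from $\{w\in C^{2,\alpha}:w|_{r=\lambda}=0\}$ onto $C^{\alpha}\times C^{1,\alpha}(\mathbb S^1)$. By uniqueness, it restricts to an isomorphism of the symmetric subspaces.

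Complex powers always denote the principal branch. For $q>0$,
$$
\zeta\mapsto\zeta^q\ \text{ is Hölder with exponent }\min\{1,q\}\text{ on bounded subsets of }\{\operatorname{Re}\zeta\ge0\}.\tag{3}
$$
The next lemma handles all nonintegral powers in the paper. It is an instance of a standard principle for vector-valued holomorphic maps; compare [2].

**Lemma 3.** *Let $S$ be $[0,1]$ or $[0,1]\times\mathbb S^1$, with first coordinate $t$. Let $z\mapsto v_z\in C^1(S;\mathbb C)$ be holomorphic on an open subset of a complex Banach space, with $\operatorname{Re}v_z>0$ for $0<t<1$. If $0<\beta<\min\{1,q\}$, then $z\mapsto v_z^q$ is holomorphic into $C^\beta(S;\mathbb C)$.*

*Proof.* By (3) the map is locally bounded. So it suffices to treat a small disc $|z|\le r_0$ in a complex line, on which $\|v_z^q\|_{C^\beta}\le C$. At each point $x$ with $0<t<1$ we have a Taylor series $v_z(x)^q=\sum c_n(x)z^n$. Cauchy's estimate, applied to the values and to the Hölder difference quotients, gives $\|c_n\|_{C^\beta}\le 2Cr_0^{-n}$. Thus each $c_n$ extends to $S$, and the series converges in $C^\beta$ for $|z|<r_0$. ∎

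## 3. A bifurcation criterion

We write $r=\lambda+t(R-\lambda)$. This identifies functions on $A_{R,0}$ with functions on the fixed cylinder $S=[0,1]\times\mathbb S^1$, with $\partial_r=(R-\lambda)^{-1}\partial_t$. For a radial solution $U$, put
$$
J_jh=h_{rr}+h_r/r-j^2h/r^2+f'(U)h.
$$

**Proposition 4.** *In case (P) or (L), let*
$$
\sigma\mapsto(U,g,e)\in C^{3,\alpha}[0,1]\times C^{2,\alpha}[0,1]\times\mathbb R
$$
*be real-analytic near $\sigma_*$ and satisfy*
$$
U_{rr}+U_r/r+f(U)=0,\qquad U(\lambda)=1,\quad U(R)=0,\tag{4}
$$
$$
J_Kg=eg,\qquad g(\lambda)=0,\quad g_r(R)+g(R)/R=0.\tag{5}
$$
*In case (P) assume $U>0$ on $[\lambda,R)$. Suppose that at $\sigma=\sigma_*$:*

- *(a) $g>0$ on $(\lambda,R]$;*
- *(b) $e=0$ and $de/d\sigma\ne0$;*
- *(c) the problem $J_0h=0$, $h(\lambda)=h(R)=0$ has only the zero solution.*

*Then there is a real-analytic curve of solutions of (1), equal to $U$ at $s=0$, with $Q(s)>0$, $\sigma(s)=\sigma_*+O(s^2)$ and $\eta(s)=s\cos K\theta+O(s^2)$ in $X_K$. It contains every nearby nonradial solution with $\eta\in X_K$.*

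*Proof.* Put $d=U_r(R)$. A star denotes evaluation at $\sigma_*$. Since $f(0)=0$ and $U\not\equiv0$, ODE uniqueness gives $d\ne0$. Also (4) gives $U_{rr}(R)=-d/R$.

**Step 1: the equation.** Set $v(t,\theta)=u(r+t\eta(\theta),\theta)$. The polar derivatives of $u$ become
$$
D_r=\Bigl(1+\frac{\eta}{R-\lambda}\Bigr)^{-1}\partial_r,\qquad D_\theta=\partial_\theta-t\eta'D_r.
$$
For $v\in C^{2,\alpha}(S)$ with $v|_{t=0}=1$ and $v|_{t=1}=0$, problem (1) reads $N_1=0$, $N_2=Q$, where
$$
N_1=D_r^2v+\frac{D_rv}{r+t\eta}+\frac{D_\theta^2v}{(r+t\eta)^2}+f(v),\qquad
N_2=\Bigl(1+\frac{\eta'^2}{(R+\eta)^2}\Bigr)(D_rv)^2\Big|_{t=1}.
$$
These are analytic functions of $(\sigma,\eta,v)$ near $(\sigma_*,0,U_*)$, with values in $C^\alpha(S)$ and $C^{1,\alpha}(\mathbb S^1)$.

Only the term $v^p$ in case (P) needs comment. There $U_*\ge c(1-t)$ for some $c>0$. Hence every complex $v$ with $v|_{t=1}=0$ and $\|v-U_*\|_{C^1}<c$ has $\operatorname{Re}v>0$ for $t<1$, and Lemma 3 applies. This also shows that the solutions we construct are positive.

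Let $X$ be the space of symmetric $w\in C^{2,\alpha}(S)$ such that $w|_{t=0}=0$ and $w|_{t=1}$ has mean zero. The formulas
$$
\eta=-d^{-1}w|_{t=1},\qquad v=U+t\eta U_r+w\tag{6}
$$
give an affine bijection from $X$ onto the pairs $(\eta,v)$ with $\eta\in X_K$ and $v$ symmetric with the prescribed boundary values. Let $\Pi$ subtract the mean of a function on $\mathbb S^1$, and define
$$
F(\sigma,w)=(N_1,\Pi N_2).
$$
The target $Y$ consists of the symmetric pairs in $C^\alpha(S)\times C^{1,\alpha}(\mathbb S^1)$ whose second entry has mean zero. The map $F$ is analytic and $F(\sigma,0)=0$. Its zeros near $(\sigma_*,0)$ are the nearby symmetric solutions of (1), with $Q=N_2$ close to $d_*^2>0$.

**Step 2: the linearization.** To first order in $w$, (6) gives
$$
\begin{aligned}
D_rv&\simeq U_r+t\eta U_{rr}+w_r,& D_\theta v&\simeq w_\theta,\\
D_r^2v&\simeq U_{rr}+t\eta U_{rrr}+w_{rr},& D_\theta^2v&\simeq w_{\theta\theta}.
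\end{aligned}
$$
The terms of $N_1$ that are linear in $\eta$ add up to $t\eta\,\partial_r(U_{rr}+U_r/r+f(U))=0$. At $t=1$ we have $\eta U_{rr}=w/R$. Therefore
$$
L_\sigma w=\bigl(\Delta w+f'(U)w,\ 2d\,\Pi(w_r+w/R)|_{r=R}\bigr).
$$
This operator is Fredholm of index $0$. Indeed, $f'(U)w$ is a compact perturbation of (2). The mean-zero condition in $X$ lowers the index by one, and composing with $\Pi$ raises it by one.

**Step 3: kernel and transversality.** Let $L_{\sigma_*}w=0$. The angular mean of $w$ vanishes by (c). For $j=K,2K,\dots$, the coefficient $h$ of $\cos j\theta$ satisfies $J_jh=0$ and the boundary conditions in (5).

Since $g_r(\lambda)\ne0$, condition (a) shows that $\psi=h/g$ is $C^1$ on $[\lambda,R]$. The Wronskian $W=r(gh_r-hg_r)=rg^2\psi_r$ vanishes at both ends, and $W_r=(j^2-K^2)gh/r$. Hence
$$
0=\int_\lambda^R(\psi W)_r\,dr=\int_\lambda^R\Bigl(rg^2\psi_r^2+\frac{j^2-K^2}{r}h^2\Bigr)dr.
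$$
So $h=0$ for $j>K$, and $h$ is a multiple of $g$ for $j=K$.

Put $\varphi_\sigma=b\,g\cos K\theta$, with the constant $b\neq0$ chosen so that $\varphi=\varphi_{\sigma_*}$ equals $-d_*\cos K\theta$ at $t=1$. We have shown that $\ker L_{\sigma_*}=\mathbb R\varphi$.

By (5), $L_\sigma\varphi_\sigma=(e\varphi_\sigma,0)$. Differentiating at $\sigma_*$ gives
$$
(\partial_\sigma L_\sigma)|_{\sigma_*}\varphi\in e'(\sigma_*)(\varphi,0)+\operatorname{Ran}L_{\sigma_*}.
$$
Suppose $(\varphi,0)=L_{\sigma_*}w$. The coefficient $h$ of $\cos K\theta$ in $w$ would satisfy $J_Kh=bg$ and the boundary conditions in (5). Green's identity would give $b\int rg^2=\int rh\,J_Kg=0$, which is false. So (b) gives transversality.

**Step 4: the curve.** Apply the Crandall–Rabinowitz theorem, taking for $\ell(w)$ the coefficient of $\cos K\theta$ in $-d_*^{-1}w|_{t=1}$. Rotation by $\pi/K$ preserves $X$, maps zeros of $F$ to zeros, and changes the sign of $\ell$. By uniqueness of the curve, $\sigma(-s)=\sigma(s)$. Thus $\sigma(s)=\sigma_*+O(s^2)$, and (6) gives $\eta(s)=s\cos K\theta+O(s^2)$.

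**Step 5: local uniqueness.** Consider a solution with $\eta\in X_K$ that is close to $(\sigma_*,0,U_*)$ in the sense of Section 1. It suffices to show that its flattening $v$ is close to $U_*$ in $C^{2,\alpha}(S)$ and is symmetric. Then (6) gives a small zero $w$ of $F$, and $w\ne0$ if the solution is nonradial.

Regard $\hat u=u\circ T_{R,\eta}$ as a function on $S$. Then $v=\hat u\circ\Psi$, where $\Psi$ is the inverse of the diffeomorphism
$$
(t,\theta)\mapsto\Bigl(\frac{t(R_*-\lambda)+\chi\cdot(R-R_*+\eta)}{R-\lambda+\eta},\ \theta\Bigr)
$$
of $S$. As $(R,\eta)\to(R_*,0)$, the map $\Psi$ tends to the identity in $C^{2,\alpha}$. Since $U_*\in C^3$, both terms of
$$
v-U_*=(\hat u-U_*)\circ\Psi+(U_*\circ\Psi-U_*)
$$
are small in $C^{2,\alpha}$.

For the symmetry, let $\mathcal L=\Delta+f'(U)$ at $\sigma_*$. Consider functions $z\in C^{2,\alpha}(S)$, not necessarily symmetric, with $z=0$ at $t=0$ and $z=z_t=0$ at $t=1$. On this space $\mathcal L$ is injective: if $\mathcal Lz=0$, each Fourier coefficient of $z$ solves a linear ODE with zero Cauchy data. By (2), $\Delta$ is bounded below on this space, and $\mathcal L-\Delta$ is compact. Hence
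$$
\|z\|_{C^{2,\alpha}}\le C\|\mathcal Lz\|_{C^\alpha}.\tag{7}
$$

Let $\tilde v(t,\theta)$ be $v(t,-\theta)$ or $v(t,\theta+2\pi/K)$. It solves the same equations as $v$, with the same $\sigma,\eta,Q$. At $t=1$, the equation $N_2=Q$ gives $v_t^2=\tilde v_t^2$, and both derivatives have the sign of $d_*$. So (7) applies to $z=v-\tilde v$.

The derivative of $N_1$ in $v$ at the base point is $\mathcal L$, and $N_1$ vanishes at both $v$ and $\tilde v$. The mean value inequality gives $\|\mathcal Lz\|_{C^\alpha}\le o(1)\|z\|_{C^{2,\alpha}}$ as the neighbourhood shrinks. By (7), $z=0$. Thus $v$ is symmetric. ∎

## 4. Proof of Theorem 2

Let $h_\mu$ solve $h''+h'/r+\mu h=0$ with $h(1)=0$, $h'(1)=1$. It is analytic in $\mu$ in every $C^k$ norm. The nonresonance hypothesis is (c), and it says that $h_{\mu_*}(\lambda)\ne0$.

Take $U=h_\mu/h_\mu(\lambda)$. Let $g$ be the positive eigenfunction belonging to $\mu_*$, the same function for every $\mu$. Then (4) and (5) hold with $e=\mu-\mu_*$, so (a) and (b) hold. Proposition 4 applies. ∎

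## 5. Proof of Theorem 1

**Step 1: the limiting profile.** The solution of $\Phi''=-\Phi^p$, $\Phi(0)=0$, $\Phi'(0)=1$ has a first positive zero $\tau$. Otherwise it would be positive and concave on $(0,\infty)$, hence nondecreasing. Then $\Phi''\le-\Phi(1)^p$ for $t\ge1$, contradicting positivity.

The solutions starting from $0$ with positive slope are $c^a\Phi(ct)$, $c>0$. So $V(t)=\tau^a\Phi(\tau t)$ is the unique positive solution with $V(0)=V(1)=0$. It is $C^3$, and concavity gives $V\ge c_0\,t(1-t)$ for some $c_0>0$. The function $Z=aV+tV'$, which is the derivative of $c^aV(ct)$ at $c=1$, satisfies
$$
Z''+pV^{p-1}Z=0,\qquad Z(0)=0,\qquad Z(1)=V'(1)\ne0.\tag{8}
$$

Since $\int_0^1(V'^2-pV^{p+1})=(1-p)\int_0^1V^{p+1}<0$, the eigenvalue defining $\kappa=\kappa_p$ is indeed negative. Its eigenfunction $G$ can be chosen so that
$$
G''+(pV^{p-1}-\kappa^2)G=0,\qquad G(0)=G'(1)=0,\qquad G(t)\ge t.\tag{9}
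$$

**Step 2: rescaling, with a complex width.** Put
$$
\varepsilon=\frac1K,\qquad \delta=R-\lambda=\lambda\varepsilon\rho,\qquad m(t)=\frac{\rho}{1+\varepsilon\rho t},\qquad U=\delta^{-a}v,\qquad e=\delta^{-2}E.
$$
Then $\delta K/r=m$. With primes denoting $d/dt$, equations (4) and (5) become $v(0)=\delta^a$, $v(1)=0$, $g(0)=0$ and
$$
\begin{aligned}
v''+\varepsilon mv'-\delta^2v+v^p&=0,\\
g''+\varepsilon mg'+(pv^{p-1}-m^2-\delta^2-E)\,g&=0,\\
g'(1)+\varepsilon m(1)g(1)&=0.
\end{aligned}\tag{10}
$$
At $\varepsilon=0$ this system has the solution $(v,g,E)=(V,G,\kappa^2-\rho^2)$ for every complex $\rho$. For $0\le\varepsilon\le1$ we therefore write
$$
v=V+\delta^a(1-t)+y,\qquad g=G+h,\qquad E=\kappa^2-\rho^2+k.
$$
The unknown $z=(y,h,k)$ lies in the complex Banach space
$$
\mathcal Z=\{(y,h,k)\in C^2[0,1]\times C^2[0,1]\times\mathbb C:\ y(0)=y(1)=h(0)=h'(0)=0\}.
$$
Let $H_\varepsilon(\rho,z)\in C^0\times C^0\times\mathbb C$ be the left side of (10). Note that $H_0$ does not depend on $\rho$, and $H_0(0)=0$.

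Fix an open disc $\mathcal D$ centred at $\kappa$ on which $\operatorname{Re}\rho>0$ and $\operatorname{Re}\rho^a>0$. Since $|y|\le2t(1-t)\|y'\|_\infty$, we can fix an open ball $\mathcal B$ centred at $0\in\mathcal Z$ on which $|y|\le V/2$. On $\mathcal D\times\mathcal B$, for every $\varepsilon$,
$$
\operatorname{Re}v\ge V/2>0\qquad(0<t<1).\tag{11}
$$
By Lemma 3, every $H_\varepsilon$ is holomorphic on this one fixed set.

Now compare $H_\varepsilon$ with $H_0$ at the same point. The coefficients in (10) change by $O(\varepsilon)$, and $v$ changes by $O(\varepsilon^a)$ in $C^2$. By (3) and $a(p-1)=2$, the powers $v^p$ and $v^{p-1}$ change by $O(\varepsilon^a+\varepsilon^2)$ in $C^0$. Thus
$$
\sup_{\mathcal D\times\mathcal B}\|H_\varepsilon-H_0\|=O(\varepsilon^\gamma).\tag{12}
$$

**Step 3: one contraction.** The derivative $M=DH_0(0)$ is
$$
M(y,h,k)=\bigl(y''+pV^{p-1}y,\ \ h''+(pV^{p-1}-\kappa^2)h-kG+p(p-1)V^{p-2}yG,\ \ h'(1)\bigr).
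$$
Here $V^{p-2}y$ is continuous, because $|y|\le CV$. To see that $M$ is an isomorphism, we solve $M(y,h,k)=(f_1,f_2,f_3)$.

- The solutions of the first equation with $y(0)=0$ differ by multiples of $Z$. By (8), exactly one has $y(1)=0$.
- For each $k$, the second equation has exactly one solution with $h(0)=h'(0)=0$.
- Multiplying that equation by $G$ and using (9) gives $G(1)h'(1)=k\int_0^1G^2+(\text{a term independent of }k)$. So exactly one $k$ gives $h'(1)=f_3$.

Consider the map $\Gamma(z)=z-M^{-1}H_\varepsilon(\rho,z)$. Choose a smaller closed ball $\mathcal B'\subset\mathcal B$, centred at $0$, on which $\|I-M^{-1}DH_0\|\le\frac14$. For small $\varepsilon$ and all $\rho\in\mathcal D$, (12) and Cauchy's estimate give
$$
\|D\Gamma\|\le\tfrac12\ \text{ on }\mathcal B',\qquad \Gamma(0)=O(\varepsilon^\gamma).
$$
So $\Gamma$ is a contraction of $\mathcal B'$. Its fixed point $z(\rho)$ solves (10), and
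$$
\sup_{\rho\in\mathcal D}\|z(\rho)\|=O(\varepsilon^\gamma).\tag{13}
$$
As the uniform limit of the iterates $\Gamma^n(0)$, it is holomorphic in $\rho$ and real for real $\rho$.

**Step 4: the critical radius.** By (13),
$$
E(\rho)=\kappa^2-\rho^2+O(K^{-\gamma})\qquad\text{uniformly on }\mathcal D.
$$
Fix a smaller concentric disc. For large $K$, Rouché's theorem shows that $E$ has exactly one zero $\rho_K$ in it, counted with multiplicity. This zero is therefore simple. It is real because $E(\bar\rho)=\overline{E(\rho)}$, and the last display gives $\rho_K=\kappa+O(K^{-\gamma})$. Hence (b) holds at
$$
R_K=\lambda+\frac{\lambda\rho_K}{K}=\lambda+\frac{\lambda\kappa_p}{K}+O(K^{-1-\gamma}).
$$

**Step 5: the remaining hypotheses.** Positivity of $U$ follows from (11). For large $K$, (9) and (13) give $g(t)\ge(1-\|h'\|_\infty)t>0$ for $t>0$, which is (a). At $\rho=\rho_K$, the operator
$$
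\delta^2J_0=\partial_t^2+\varepsilon m\partial_t-\delta^2+pv^{p-1}
$$
converges as $K\to\infty$ to $\partial_t^2+pV^{p-1}$, in the norm of operators from $\{y\in C^2:y(0)=y(1)=0\}$ to $C^0$. The limit is invertible by Step 3, so (c) holds for large $K$. This fixes $K_0$. The exponent $\alpha$ has not been used, so $K_0$ depends only on $\lambda$ and $p$.

Finally fix $K\ge K_0$ and $0<\alpha<\min\{1,p-1\}$. By Lemma 3, $v^p$ and $v^{p-1}$ are holomorphic functions of $\rho$ with values in $C^\alpha$. By (10), so are $v''$, $g''$ and
$$
v'''=-(\varepsilon mv')'+\delta^2v'-pv^{p-1}v'.
$$
Thus $R\mapsto(U,g,e)$ is real-analytic into $C^{3,\alpha}\times C^{2,\alpha}\times\mathbb R$ near $R_K$. Proposition 4 now gives the curve, its expansions and its local uniqueness. ∎

For small $s\ne0$ the outer boundary is not a circle. Indeed, a circle invariant under rotation by $2\pi/K$, with $K\ge2$, is centred at the origin, and this would force $\eta(s)=0$.
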